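# Equilibrium Cooperation in the Partially Entangled Prisoner's Dilemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Nash equilibria, pure and mixed, of the quantum prisoner's dilemma with unrestricted SU(2) strategies. The classification holds at every entanglement $0<\gamma<\pi/2$ when the payoffs satisfy $c+d\ge a+b$, and on an explicit range of $\gamma$ for every other dilemma. Up to a phase symmetry, each equilibrium is a mixture of Pauli operations, and its cooperation probability has a closed form. These probabilities replace the heuristic indicators of Hanauske, Bernius, König and Dugall, two of which turn out to be rescalings of a classical indicator. They also give an inequality between games that holds for every distribution of $\gamma$. The cooperation rates tabulated by those authors violate it.

---

Eisert, Wilkens and Lewenstein [1] showed that entanglement can remove the prisoner's dilemma when the players are confined to a two-parameter set of unitaries. Hanauske et al. [2] built four cooperation indicators on this model and found that they order nine laboratory games [3,4] at least as well as classical indicators. Their main indicator is an average of payoff differences, and it does not give a probability of cooperation. The two-parameter set is also not closed under composition, and the cooperative equilibrium disappears once all of SU(2) is allowed [5].

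For SU(2), the equilibria are understood at maximal entanglement. Eisert and Wilkens [6] found mixed equilibria, Landsburg [7] classified the possible ones, and Bolonek-Lasoń and Kosiński [8] applied his method to the standard payoffs. This work rests on a symmetry that is lost for $\gamma<\pi/2$. At partial entanglement, Du et al. [9,10] found a family of pure equilibria below a threshold, Ferraris and Umanità [11] proved that a mixed equilibrium exists, and Habibi and Maghsudi [12] searched for equilibria numerically. We know of no classification of the mixed equilibria at any $0<\gamma<\pi/2$.

The present article gives such a classification and derives the exact cooperation probabilities from it. These are then compared with the indicators and the data of [2].

## I. Mathematics of the Quantum Game

Mutual cooperation pays $c$ and mutual defection pays $d$. A lone defector receives $b$ and a lone cooperator receives $a$, where $b>c>d>a$. Put

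$$g=(b-c)+(d-a),\qquad h=(b-d)+(c-a),\qquad \kappa=c+d-a-b .$$

Then $h>g>|\kappa|$. We abbreviate

$$s=\sin\gamma,\quad k=\cos\gamma,\quad \varepsilon=gk^2,\quad w=ghs^2,\quad q=w+\kappa^2 .$$

The measured state is $\hat J^\dagger(U_A\otimes U_B)\hat J|CC\rangle$, where $\hat J=\exp(\tfrac{i\gamma}{2}\hat D\otimes\hat D)$ and $\hat D=i\sigma_y$. A mixed strategy is a probability measure on SU(2), and the players randomize independently. If $Z_A,Z_B=\pm1$ denote the outcomes, with $+1$ for C, then player A earns

$$\tfrac14\left(a+b+c+d-g\langle Z_A\rangle+h\langle Z_B\rangle+\kappa\langle Z_AZ_B\rangle\right).$$

Conjugation by $\hat J$ fixes $\sigma_z\otimes\sigma_z$ and maps

$$\sigma_z\otimes1\mapsto k\,\sigma_z\otimes1+s\,\sigma_x\otimes\sigma_y,\qquad 1\otimes\sigma_z\mapsto k\,1\otimes\sigma_z+s\,\sigma_y\otimes\sigma_x .$$

The state $\hat J|CC\rangle$ has Bloch vectors $ke_3$ and correlation matrix $T\Pi$. Here $T=\mathrm{diag}(s,s,1)$, and $\Pi$ swaps the first two coordinates.

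Let $R_A,R_B$ be the Bloch rotations of the two moves, averaged over the mixed strategies, and let $R_D=\mathrm{diag}(-1,1,-1)$. We represent the strategies by

$$A=R_DR_A,\qquad A'=\Pi R_DR_B\Pi .$$

Both range over $\mathcal K=\mathrm{conv}\,SO(3)$, and we identify strategies that have the same matrix. Primes always refer to player B. With $M=ATA'^{T}$, $t=A_{33}$ and $t'=A'_{33}$, we obtain $\langle Z_AZ_B\rangle=M_{33}$ and the cooperation probabilities

$$C_A=\tfrac12(1-k^2t-sM_{11}),\qquad C_B=\tfrac12(1-k^2t'-sM_{22}).\tag{1}$$

Write $\langle G,A\rangle=\mathrm{tr}\,G^TA$. The pair $(A,A')$ is a Nash equilibrium exactly when $A$ maximizes $\langle G,\cdot\rangle$ and $A'$ maximizes $\langle G',\cdot\rangle$ on $\mathcal K$, where

$$G=\mathrm{diag}(gs,-hs,\kappa)A'T+\varepsilon e_3e_3^T,\qquad G'=\mathrm{diag}(-hs,gs,\kappa)AT+\varepsilon e_3e_3^T.\tag{2}$$

The game is invariant under the *phase symmetry* $(A,A')\mapsto(AR,A'R)$, with $R$ a rotation about $e_3$. The four diagonal rotations represent the moves $1,i\sigma_x,i\sigma_y,i\sigma_z$, and the diagonal matrices in $\mathcal K$ are their mixtures.

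To describe best replies we use the signed singular value decomposition and the quaternion parametrization of $SO(3)$, both standard (see [13]). Let $\mathrm{cof}$ denote the cofactor matrix, and put $G*A=\mathrm{cof}(G+A)-\mathrm{cof}\,G-\mathrm{cof}\,A$.

**Lemma.** Let $A$ maximize $\langle G,\cdot\rangle$ on $\mathcal K$, with value $\lambda$. Then $\lambda\ge\|G\|$ in the operator norm. There are $U,V\in SO(3)$ with $U^TGV=\mathrm{diag}(\nu)$ and $U^TAV=\mathrm{diag}(\alpha)$ such that one of the following holds:

- (i) $\alpha=(1,1,1)$;
- (ii) $\nu=(\lambda,\nu_2,-\nu_2)$ with $\lambda>\nu_2\ge0$, and $\alpha=(1,r,r)$ with $0\le r<1$;
- (iii) $\nu=(\lambda,\lambda,-\lambda)$, and either $\lambda=0$ or $\alpha_1+\alpha_2-\alpha_3=1$.

Moreover:

- (B1) $GA^T$ and $G^TA$ are symmetric.
- (B2) $\lambda A=G+G*A$.
- (B3) $\lambda AA^T-G(A-\mathrm{cof}A)^T$ is a multiple of the identity.
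- (B4) $GG^T-(\lambda G+\mathrm{cof}\,G)A^T$ is a multiple of the identity.
- (B5) If $A$ is not a rotation, then $GG^T-\chi AA^T$ is a multiple of the identity. Here $\chi=(\lambda^2-\nu_2^2)/(1-r^2)$ in case (ii) and $\chi=0$ in case (iii).

*Proof.* Take $G=\mathrm{diag}(\nu)$ with $\nu_1\ge\nu_2\ge|\nu_3|$. On unit quaternions, $\langle G,\cdot\rangle$ is a diagonal quadratic form. Its largest coefficient is $\lambda=\nu_1+\nu_2+\nu_3\ge\nu_1$, and the others are smaller by $2(\nu_2+\nu_3)$, $2(\nu_1+\nu_3)$ and $2(\nu_1+\nu_2)$.

If $\nu_2+\nu_3>0$, the maximizer is the identity.

If $\nu_2+\nu_3=0$ and $\nu_1>\nu_2$, the maximizing rotations are those about $e_1$. Hence $A=1\oplus rR_\phi$ with $R_\phi$ a plane rotation and $0\le r\le1$. Multiplication by $1\oplus R_{-\phi/2}$ on both sides fixes $G$ and gives (i) or (ii).

If $\nu_1=\nu_2=-\nu_3>0$, then $G=-\lambda O$ with $O\in SO(3)$, and the maximizing rotations $R$ are those for which $O^TR$ is a half-turn. So $O^TA$ is symmetric with trace $-1$, and diagonalizing it gives (iii). If $G=0$, diagonalize $A$.

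All five identities are covariant, so they can be checked in the diagonal frame. There (B1) and (B5) are immediate. Identity (B2) reads $\lambda\alpha_i=\nu_i+\nu_j\alpha_l+\nu_l\alpha_j$ for $\{i,j,l\}=\{1,2,3\}$, which holds in each case. Multiplying it by $\alpha_i$ or by $\nu_i$ gives (B3) or (B4). ∎

## II. Exact Quantum Cooperation Indicators

We begin with a bound that needs no assumption on the payoffs.

**Proposition 1.** In every equilibrium of every dilemma, $C_A,C_B\ge\frac12\sin^2\gamma$.

*Proof.* We may assume $s>0$. Either player can multiply their matrix on the left by $\mathrm{diag}(-1,-1,1)$. This reverses $M_{11}$ and $M_{22}$ and keeps $t,t',M_{33}$. In equilibrium, therefore,

$$gM_{11}\ge hM_{22},\qquad gM_{22}\ge hM_{11}.\tag{3}$$

Since $h>g$, the entries $M_{11}$ and $M_{22}$ are both zero or both negative. Now apply (1). ∎

Three thresholds for $s^2$ and two further constants enter the classification:

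$$\theta_1=\frac{d-a}{g},\qquad\theta_2=\frac{c-a}{h},\qquad\theta_3=\frac{2(b-c)}{g},\qquad\zeta_\pm=\frac{\kappa\pm\varepsilon}{w+\kappa(h-g)} .$$

Equivalently, $\theta_1=\frac12(1+\kappa/g)$, $\theta_2=\frac12(1+\kappa/h)$ and $\theta_3=1-\kappa/g$.

For $\omega=\pm1$, $0<\xi\le\eta\le1$ and $0<\xi'\le\eta'\le1$, consider the profiles

$$A=\mathrm{diag}(-\xi,-\omega\eta,\omega\tau),\qquad A'=\mathrm{diag}(\eta',\omega\xi',\omega\tau'),\tag{4}$$

where $\tau=1+\xi-\eta$ and $\tau'=1+\xi'-\eta'$.

**Theorem.** Let $0<\gamma<\pi/2$, and assume

$$\kappa\ge0\qquad\text{or}\qquad g\cos^2\gamma>|\kappa|+\min\{|\kappa|,\,3h\sin\gamma\}.\tag{H}$$

Up to the phase symmetry and the exchange of players, the Nash equilibria are exactly those of Table I, together with the following continua at two threshold values.

- For $\kappa\le0$ and $s^2=\theta_1$: the profiles (4) with $\omega=\eta=\eta'=1$ and $\xi,\xi'\in[g/h,1]$, where $\xi=1$ is required if $\kappa<0$.
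- For $\kappa<0$ and $s^2=\theta_2$: the profiles (4) with $\omega=1$, $(\xi',\eta')=(g/h,1)$, $g\eta/h\le\xi\le\eta<1$ and $\kappa\tau+\varepsilon=gs^2\eta$.

**Table I.** The equilibria. Rows 2–5 and 8 refer to (4). Except in row 5, $(\xi',\eta')=(\xi,\eta)$ where these apply, and $C_A=C_B$.

| No. | Strategies | Exists when | Cooperation probability |
|---|---|---|---|
| 1 | $A=A'=\mathrm{diag}(0,0,1)$ | always | $s^2/2$ |
| 2 | $\omega=1$, $\xi=\eta=1$ | $s^2\le\theta_1$ | $s^2$ |
| 3 | $\omega=\eta=1$, $\xi=-g\cos(2\gamma)/\kappa$ | $\kappa\ne0$, $s^2$ between $\theta_1$ (excluded) and $\theta_2$ (included) | $\frac12+\frac{g}{2\kappa}\cos^2 2\gamma$ |
| 4 | $\omega=1$, $(\xi,\eta)=\zeta_+(g,h)$ | $s^2>\theta_2$ | $\frac12[1-k^2(1-(h-g)\zeta_+)+w\zeta_+^2]$ |
| 5 | $\omega=1$, $\xi=\eta=\frac{\kappa+\varepsilon}{gs^2}$, $(\xi',\eta')=(\frac gh,1)$ | $\theta_1<s^2\le\theta_2$ | $C_A=\theta_1$, $C_B=\theta_2$ |
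| 6 | $A=A'=\mathrm{diag}(0,0,-1)$ | $s^2\ge\theta_3$ | $1-s^2/2$ |
| 7 | $A=A'=\mathrm{diag}(0,0,-\varepsilon/\kappa)$ | $s^2>\theta_3$ | $\frac12+\frac{g}{2\kappa}k^4$ |
| 8 | $\omega=-1$, $(\xi,\eta)=\zeta_-(g,h)$ | $s^2>\theta_3$ | $\frac12[1+k^2(1-(h-g)\zeta_-)+w\zeta_-^2]$ |

Row 2 is the pure family of Du et al. [9,10]. Row 1 mixes $i\sigma_x$ and $i\sigma_y$ equally, and it shows that Proposition 1 is sharp under (H). Row 5 occurs only for $\kappa<0$, and rows 6–8 only for $\kappa>0$.

*Proof.* The main work is to show that an equilibrium has no off-diagonal part. Let $(A,A')$ be an equilibrium with values $\lambda,\lambda'$, and split off the third row and column:

$$A=\begin{pmatrix}A_0&x\\y^T&t\end{pmatrix},\qquad G=\begin{pmatrix}s\Lambda A_0'&\Lambda x'\\\kappa s\,y'^T&f\end{pmatrix}.$$

Here $f=\kappa t'+\varepsilon$, $\Lambda=s\,\mathrm{diag}(g,-h)$ and $\Lambda'=s\,\mathrm{diag}(-h,g)$, so that $\Lambda\Lambda'=-w$. Write $G_0=s\Lambda A_0'$. Every formula below has a companion in which primed and unprimed symbols are exchanged.

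Put $u=(A_{11},A_{12})$, $v=(A_{22},-A_{21})$ and $\Delta=\det A_0=u\cdot v$. Rotations satisfy $|u\pm v|=1\pm t$, so on $\mathcal K$ we have

$$|u\pm v|\le1\pm t .\tag{5}$$

Testing $G$ against the block-diagonal rotations gives

$$\lambda\ge\pm f+s^2|gu'\mp hv'| .\tag{6}$$

**Step 1: linear relations.** The off-diagonal blocks of (B2) are

$$\lambda x=\Lambda x'-\mathrm{cof}(G_0)y-\kappa s\,\mathrm{cof}(A_0)y',\qquad \lambda y=\kappa sy'-\mathrm{cof}(G_0)^Tx-\mathrm{cof}(A_0)^T\Lambda x'.\tag{7}$$

Its $(3,3)$ entry is $\lambda t-f=\langle G_0,\mathrm{cof}A_0\rangle$. The right side equals $s^2(g\,u'\!\cdot v-h\,v'\!\cdot u)$, and player B's equation has the same right side. Hence

$$(\lambda+\kappa)t=(\lambda'+\kappa)t' .\tag{8}$$

Let $m=(M_{13},M_{23})$ and $m'=(M_{31},M_{32})$. The symmetry of $GA^T$ and $G'A'^T$ gives $\Lambda m'=\kappa m+\varepsilon x$ and $\Lambda'm=\kappa m'+\varepsilon x'$. Eliminating $m$,

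$$q\,m'=-\varepsilon(\Lambda'x+\kappa x').\tag{9}$$

For a vector, the subscript $\perp$ denotes its first two components. Define

$$z=(AA^Te_3)_\perp=A_0y+tx,\qquad p=g+\kappa t'>0 .$$

Since $f-\kappa s^2t'=k^2p$,

$$(GG^Te_3)_\perp=\Lambda(\kappa s^2z'+k^2p\,x').\tag{10}$$

Let $n'$ be the third row of $\mathrm{cof}A'$, so that $n'_3=\Delta'$. Because $\mathrm{cof}\,T=T-k^2e_3e_3^T$, the third row of $\mathrm{cof}\,G$ is $-w(Tn'-k^2\Delta'e_3)$. Take the third row of (B4), use (B1) and (10), and cancel $\Lambda$. This gives

$$\kappa s^2z'+k^2p\,x'=\lambda m'+\Lambda'(ATn')_\perp-k^2\Delta'\Lambda'x .$$

The third column of (B3) for player B gives

$$\Lambda'(ATn')_\perp=\kappa m'+\varepsilon x'-\lambda'z' .$$

Combining these two equations with (9) and $\varepsilon=gk^2$, we find

$$L'z'=-k^2\,(E\,\Lambda'x+\kappa F\,x'),\tag{11}$$

where

$$L'=\lambda'+\kappa s^2,\qquad \ell=\frac{g(\lambda+\kappa)}{q},\qquad E=\ell+\Delta',\qquad F=\ell+t' .$$

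If $A$ is not a rotation, (B5) and (10) give in addition

$$\chi z=\Lambda(\kappa s^2z'+k^2p\,x').\tag{12}$$

**Step 2: $x=x'=0$.** First suppose $\kappa<0$ and $\varepsilon>|\kappa|+3hs$. Then $\lambda\ge f>3hs$. With $N=|x|+|y|$, equation (7) gives $(\lambda-hs^2)N\le2hsN'$. Together with its companion, this forces $N=N'=0$.

By (H), two cases remain: $\kappa>0$, and $\kappa\le0$ with $\varepsilon>2|\kappa|$. In the second case $\lambda\ge f>|\kappa|$. So in both cases $\lambda+\kappa$, $\lambda'+\kappa$, $L$ and $L'$ are positive. By (8),

$$(\lambda'+\kappa)F=(\lambda+\kappa)F',$$

so $F$ and $F'$ have the same sign.

Substituting (11) and its companion into (12) yields

$$X\Lambda x'+\kappa Yx=0,\tag{13}$$

where

$$X=X_0+\frac{\chi E'}{L},\qquad Y=\frac{ws^2E}{L'}+\frac{\chi F'}{L},\qquad X_0=p-\frac{\kappa^2s^2F}{L'} .$$

If $A$ is a rotation, then $z=0$ and $\Delta=t$. In that case the companion of (11) gives (13) with $X=Y=E'=F'$.

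Equation (13) and its companion imply

$$(wXX'+\kappa^2YY')\,x=(wXX'+\kappa^2YY')\,x'=0 .\tag{14}$$

To show that the factor is positive, we first prove that $E,E',X,X'>0$. By symmetry it suffices to treat $E$ and $X$. For $X$ we may assume that $A$ is not a rotation, and we use

$$L'X_0=\lambda'p+g\kappa s^2-\kappa^2s^2\ell .\tag{15}$$

*The case $\kappa>0$.* We have $\lambda\ge\|G\|\ge hs^2|v'|\ge hs^2|\Delta'|$ and $g>\kappa$. Hence $g(\lambda+\kappa)>q|\Delta'|$, and so $E>0$.

Equation (15) can be written as

$$L'X_0=\lambda'p-g\kappa s^2(\kappa\lambda-w)/q .$$

Thus $X>0$ when $\kappa\lambda<w$. Suppose instead that $\kappa\lambda\ge w$, so that $\lambda>hs^2$. Applying $G$ to a unit vector orthogonal to $e_3$ and to $(y',0)$ shows that its least singular value is at most $hs^2$. We are therefore in case (ii) of the Lemma, with $\nu_2\le hs^2$.

The singular values of $A$ are $1,r,r$, so $|\Delta|\le\|\mathrm{cof}A\|=r$. The first row of $G'$ gives $\lambda'\ge hs^2r$. Consequently

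$$qE'\ge wr+g\kappa-qr\ge g\kappa(1-r),\qquad L'\ge\kappa s^2(1+r).$$

It follows that

$$\frac{\chi E'L'}{L}\ge\frac{g\kappa^2s^2}{q}\cdot\frac{\lambda^2-h^2s^4}{\lambda+\kappa s^2}\ge\frac{g\kappa^2s^2(\lambda-hs^2)}{q}>\frac{g\kappa s^2(\kappa\lambda-w)}{q}.$$

Hence $X>0$.

*The case $\kappa=-j\le0$ with $\varepsilon>2j$.* Here $\ell>0$, so $E>0$ if $\Delta'\ge0$. If $\Delta'<0$, then (6) gives $\lambda\ge f+hs^2|\Delta'|$, and (5) gives $|\Delta'|\le(1-t')^2/4\le1-t'$. Since $f-j>j(1-t')$,

$$qE\ge g(f-j)-j^2|\Delta'|>0 .$$

When $A$ is not a rotation, $\lambda=\|G\|$. By (2),

$$\|G\|^2\le h^2s^2+(j+\varepsilon)^2\le h^2s^2+(j+hk)^2\le(h+j)^2 .$$

So $s^2\ell\le w/q\le1$. Also $\lambda'>j$ and $p=f+gs^2>j+gs^2$. Equation (15) now gives $X_0>0$, and hence $X>0$.

We return to (14). If $F,F'\ge0$, then $Y,Y'>0$ and the factor is positive. If $F,F'<0$, then neither matrix is a rotation, and $X_0,X_0'>0$. Expanding the factor gives

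$$wX_0X_0'+\frac{\kappa^2w^2s^4EE'}{LL'}+\frac{w\chi E'p'}{L}+\frac{w\chi'Ep}{L'}+\frac{\chi\chi'(wEE'+\kappa^2FF')}{LL'},$$

which is again positive. Thus $x=x'=0$.

**Step 3: $y=y'=0$.** Equation (7) now reads $\lambda y=\kappa sy'$, with companion $\lambda'y'=\kappa sy$. For $\kappa\le0$, hypothesis (H) gives $\lambda,\lambda'>|\kappa|s$, so $y=y'=0$.

Let $\kappa>0$ and suppose $(y,y')\ne0$. Then both vectors are nonzero and $\lambda\lambda'=\kappa^2s^2$. The symmetry of $G^TA$ gives $fy=\kappa sty'=\lambda ty$. Hence $\lambda t=\kappa t'+\varepsilon$, and likewise $\lambda't'=\kappa t+\varepsilon$. Solving these,

$$t=\frac{\varepsilon(\lambda'+\kappa)}{\lambda\lambda'-\kappa^2}=-\frac{g(\lambda'+\kappa)}{\kappa^2}<-1,$$

which is impossible.

**Step 4: diagonal form.** We now have $M_{11}=s\,u\cdot u'$ and $M_{22}=s\,v\cdot v'$. Write $\wedge$ for the determinant of two plane vectors. Identity (B1) for the two players gives

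$$g\,u\wedge u'=h\,v\wedge v',\qquad h\,u\wedge u'=g\,v\wedge v',\qquad g\,v\wedge u'=h\,u\wedge v' .$$

The first two equations show that $u\wedge u'=v\wedge v'=0$. By (3) there are two alternatives.

*Both inner products vanish.* Then one of $u,u'$ is zero, one of $v,v'$ is zero, $\lambda=tf$ and $\lambda'=t'f'$.

Suppose $A_0'\ne0$. Then $\lambda>0$, and (6) forces $|t|=1$ and $gu'=t\,hv'$. So $u'$ and $v'$ are nonzero and of different lengths. This gives $A_0=0$ and, by (5), $|t'|<1$. Since $t'f'=\lambda'\ge|f'|$, we get $f'=\kappa t+\varepsilon=0$. Under (H) this requires $\kappa=\varepsilon$ and $t=-1$. But then $\lambda=-\kappa(1+t')\le0$, a contradiction.

Hence $A_0'=0$, and likewise $A_0=0$. What remains is the game on $[-1,1]^2$ with payoffs $t(\kappa t'+\varepsilon)$ and $t'(\kappa t+\varepsilon)$. Under (H), its equilibria are rows 1, 6 and 7.

*Both inner products are negative.* Then $u'=-\beta_1u$ and $v'=-\beta_2v$ with $\beta_1,\beta_2>0$. The third equation becomes $(g\beta_1+h\beta_2)\,u\wedge v=0$, so all four vectors are collinear. A phase rotation makes $A$ and $A'$ diagonal, with the first two entries as in (4) for some $\xi,\eta,\xi',\eta'>0$.

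**Step 5: solving the diagonal game.** Right multiplication of both matrices by $\mathrm{diag}(1,-1,-1)$ reverses $\omega$ and the sign of $\varepsilon$. It therefore suffices to treat $\omega=1$ with $\varepsilon$ replaced by $\omega\varepsilon$.

Against a diagonal matrix, only the four diagonal rotations need to be compared. For both players, $\mathrm{diag}(-1,1,-1)$ is strictly worse than $\mathrm{diag}(1,-1,-1)$. Hence $A$ mixes $I$, $\mathrm{diag}(-1,-1,1)$ and $\mathrm{diag}(1,-1,-1)$ with weights

$$\tfrac12(1-\eta),\qquad\tfrac12(1+\xi),\qquad\tfrac12(\eta-\xi).$$

The matrix $A'$ has the primed weights, with the first two exchanged. This gives the third entries in (4) and the stated ranges of the parameters.

The weight $\frac12(1+\xi)$ is positive, so that rotation must be optimal. Comparing it with the other two shows that the following conditions and their companions are necessary and sufficient:

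$$g\eta'\le h\xi',\quad\text{with equality if }\eta<1;\tag{16}$$

$$\kappa\tau'+\omega\varepsilon\ge gs^2\eta',\quad\text{with equality if }\xi<\eta .\tag{17}$$

If $\omega=-1$, then (17) forces $\kappa>\varepsilon$, that is, $s^2>\theta_3$. It also excludes $\eta'=1$, which would need $\kappa\tau'\ge g$, and likewise $\eta=1$. If $\omega=1$, then $\kappa+\varepsilon>0$ by (H). Three cases remain.

*Case $\eta,\eta'<1$.* Condition (16) gives $\xi=g\eta/h$ and $\xi'=g\eta'/h$, so (17) holds with equality for both players. Thus $\eta=\eta'=h\zeta_\omega$. For $\omega=1$, this lies in $(0,1)$ exactly when $s^2>\theta_2$. For $\omega=-1$, it lies there whenever $\kappa>\varepsilon$. These are rows 4 and 8.

*Case $\eta=\eta'=1$.* The conditions reduce to $\xi,\xi'\ge g/h$ and to $\kappa\xi'\ge-g\cos2\gamma$ with equality if $\xi<1$, together with the companion condition.

- The choice $\xi=\xi'=1$ gives row 2.
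- The choice $\xi,\xi'<1$ gives row 3 if $\kappa\ne0$. If $\kappa=0$, it is allowed exactly at $s^2=\theta_1$.
- The choice $\xi=1>\xi'$ is allowed exactly when $s^2=\theta_1$ and $\kappa\le0$.

This accounts for the first continuum.

*Case $\eta<1=\eta'$.* Condition (16) gives $\xi'=\tau'=g/h$. The companion conditions give $\xi\ge g\eta/h$, hence $\tau>g/h$, and $\kappa\tau+\varepsilon=gs^2\eta$. Condition (17) says that $\kappa g/h+\varepsilon\ge gs^2$, that is, $s^2\le\theta_2$, with equality if $\xi<\eta$. For $\kappa\ge0$ these relations would imply $\eta\ge1$, so $\kappa<0$. We obtain row 5 and the second continuum.

Finally, (1) gives $C_A=\frac12(1-\omega k^2\tau+s^2\xi\eta')$ for the profiles (4), and $C_B$ is its companion. This yields the last column of the table. ∎

The theorem does not cover strong entanglement when $\kappa<0$, and some restriction is necessary there. If $s>1-|\kappa|/g$, put $\cos\phi=g(1-s)/|\kappa|$ and

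$$A=e_3(\sin\phi,0,\cos\phi),\qquad A'=e_3(-\sin\phi,0,\cos\phi).$$

These rank-one matrices lie in $\mathcal K$, and (2) gives $G=|\kappa|sA$ and $G'=|\kappa|sA'$. They form an equilibrium that no phase rotation makes diagonal. We do not claim that the range in (H) is optimal.

For *additive* dilemmas, those with $\kappa=0$, the table becomes very simple.

**Corollary.** In an additive dilemma with $0<\gamma<\pi/2$, the equilibrium cooperation probabilities do not depend on the payoffs. They are $s^2/2$ and

$$C_+=\begin{cases}s^2,&\gamma\le\pi/4,\\[2pt] \dfrac{s^4+k^4}{2s^2},&\gamma\ge\pi/4 .\end{cases}$$

In particular, $C_A,C_B\le\sin^2\gamma$ for all $\gamma\in[0,\pi/2]$.

*Proof.* Here $\theta_1=\theta_2=\frac12$, and only rows 1, 2 and 4 occur, with $\zeta_+=k^2/(hs^2)$. The continuum at $s^2=\frac12$ has $C_A=C_B=\frac12$. The final bound is trivial at $\gamma=\pi/2$, and at $\gamma=0$ defection is strictly dominant. ∎

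## III. Classical vs. Quantum Indicators

The classical benchmark in [2] is the critical discount factor $\delta^\star=g/(b-a)$ of Blonski, Ockenfels and Spagnolo [3]. The main quantum indicator $\mathcal N$ of [2] is the integral over $[0,\pi/2]$ of

$$\mathcal N(\gamma)=\frac{\pi^2}{16}\left[(1+3\cos2\gamma)(a-b)+(5-\cos2\gamma)(c-d)\right].$$

The second indicator, $\gamma_\star$, is the zero of this function. Ref. [2] observes that $\gamma_\star$ and $\delta^\star$ are numerically close. In fact they are tied by an identity.

**Proposition 2.** For every dilemma,

$$\mathcal N=\frac{\pi^3}{32}(b-a)(4-5\delta^\star),\qquad\sin^2\gamma_\star=\frac{2\delta^\star}{4-\delta^\star}.$$

*Proof.* Since $c-d=(b-a)(1-\delta^\star)$,

$$\mathcal N(\gamma)=\frac{\pi^2}{16}(b-a)\left[8s^2-(4+2s^2)\delta^\star\right].$$

Integrate, and solve for the zero. ∎

Thus $\gamma_\star$ orders all dilemmas exactly as $\delta^\star$ does, and $\mathcal N$ adds only the payoff scale $b-a$. In the table of [2] the two orders disagree because $\delta^\star$ is printed as $0.786$ for game 6 of [3]. The listed payoffs give $4/7\approx0.571$.

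The thresholds of the Theorem carry different information. Games 3 and 4 of Table II share both $\delta^\star$ and $\mathcal N$, but they have different equilibria.

## IV. Experimental Test

Table II repeats the payoffs and the cooperation rates $C_p$ as reported in [2], and adds the quantities defined above. Seven of the nine games have $\kappa\ge0$, so the Theorem solves them for all $0<\gamma<\pi/2$. The other two are covered when $\cos^2\gamma>1/2$ and $\cos^2\gamma>10/31$, respectively.

**Table II.** Data from [2] and exact thresholds. A dash means $\theta_3\ge1$.

| Game | $(a,b,c,d)$ | $C_p$ | $\delta^\star$ | $\kappa$ | $\theta_1$ | $\theta_2$ | $\theta_3$ |
|---|---|---|---|---|---|---|---|
| [3] 1 | (70,100,90,80) | 21.4% | 0.667 | 0 | 0.500 | 0.500 | – |
| [3] 2 | (0,100,90,80) | 2.8% | 0.900 | 70 | 0.889 | 0.818 | 0.222 |
| [3] 3 | (30,130,90,70) | 15.4% | 0.800 | 0 | 0.500 | 0.500 | – |
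| [3] 4 | (0,100,90,70) | 13.4% | 0.800 | 60 | 0.875 | 0.750 | 0.250 |
| [3] 5 | (0,120,90,50) | 37.0% | 0.667 | 20 | 0.625 | 0.563 | 0.750 |
| [3] 6 | (0,140,90,30) | 37.6% | 0.571 | −20 | 0.375 | 0.450 | – |
| [4] 1 | (12,50,32,25) | 7.6% | 0.816 | −5 | 0.419 | 0.444 | – |
| [4] 2 | (12,50,40,25) | 22.1% | 0.605 | 3 | 0.565 | 0.528 | 0.870 |
| [4] 3 | (12,50,48,25) | 28.7% | 0.395 | 11 | 0.867 | 0.590 | 0.267 |

Following [2], we read an experiment as a quantum game in which $\gamma$ varies among the pairs of subjects. Assume that each pair plays some equilibrium for its own $\gamma$. Assume also that, within one experiment, the distribution of $\gamma$ does not depend on the payoffs. Proposition 1 and the Corollary then bound the mean cooperation rates:

$$\bar C(\text{any additive dilemma})\;\le\;\mathbb E\sin^2\gamma\;\le\;2\,\bar C(\text{any dilemma}).\tag{18}$$

The outer inequality involves neither the distribution of $\gamma$ nor the choice among equilibria.

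Games 1, 2 and 3 of [3] belong to one experiment and have the same continuation probability. Game 2 limits the additive games 1 and 3 to $5.6\%$ cooperation, while the reported rates are $21.4\%$ and $15.4\%$. No distribution of $\gamma$ and no selection of SU(2) equilibria reproduces these figures.

This comparison uses pooled percentages and is not a significance test. It also leaves open models that restrict the strategies, treat the repetition explicitly, or let $\gamma$ depend on the payoffs.

## V. Conclusion

We have classified the equilibria of the SU(2) prisoner's dilemma at every partial entanglement when $c+d\ge a+b$, and on an explicit range otherwise. The classification gives exact cooperation probabilities and three thresholds in place of an ordinal ranking. The indicators $\mathcal N$ and $\gamma_\star$ owe their agreement with experiment to the classical quantity $\delta^\star$ and the payoff scale, whereas the exact equilibria obey inequality (18), which the reported data violate. The classification for $c+d<a+b$ outside (H), where non-diagonal equilibria appear, remains open.
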